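\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\def\g{\mathfrak g}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\a{\alpha}\def\b{\beta}\def\ga{\gamma}\def\ph{\varphi}\def\ot{\otimes}
\def\R{\overline{\mathcal R}}\def\bD{\overline\Delta}
\def\hU{\widehat U}\def\tU{\widetilde U}
\def\cC{\mathcal C}\def\cG{\mathcal G}\def\cM{\mathcal M}
\def\dR{\partial^R}\def\dL{\partial^L}\def\sT{\mathsf T}\def\st{\mathsf t}

\title{The current Weyl group and the universal $R$-matrix\\
for quantized Kac--Moody current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the Weyl group extension of the quantized current algebra of
any symmetrizable Kac--Moody algebra, at any level and for any $q$ that is
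not a root of unity. The braid group acts on the whole completed algebra
and twists the Drinfeld comultiplication by rank one $R$-matrices. For
every convex order, the non-Cartan part of the universal $R$-matrix is a
product over the positive roots, and each real root contributes the ordered
$q$-exponential of a composed current. On integrable modules the action is
inner, and we compute the comultiplication of the operators that implement it.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Drinfeld's realization of a quantum affine algebra by currents \cite{Dr}
depends only on a Cartan matrix. It therefore attaches a quantized current
algebra $U$ to every symmetrizable Kac--Moody algebra $\g$. Affine $\g$
gives the quantum toroidal algebras. For finite-dimensional simply laced
$\g$, Ding and Khoroshkin \cite{DK} fused the simple currents into currents
for all roots. With these they defined a braid group action on a completion
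of $U$, and wrote the universal $R$-matrix of the Drinfeld comultiplication
as $\mathcal K\R$, where $\mathcal K$ is a Cartan factor and $\R$ is a
product over the positive roots.

The integral form of $\R$ was developed in \cite{DKP}. Negu\c t and
Tsymbaliuk \cite{NT2} constructed fused currents in types $ADE$, for
Auslander--Reiten orders, by means of shuffle algebras. They pointed out
that the braid group action needed for the definition of \cite{DK} was
missing in Kac--Moody types. The actions of Beck \cite{B} and Laurie
\cite{La} are different ones, and do not preserve the algebra of Cartan
currents. For general $\g$, Negu\c t \cite{N2,N3} has factorized the halves
of $U$ according to slope. That factorization uses the loop degree, so it
separates the modes of a single current.

In this paper $\g$ is any symmetrizable Kac--Moody algebra, the level is
arbitrary, and $q\in\C^\times$ is not a root of unity. We prove three results.
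\begin{itemize}
\item[(i)] The braid group of $\g$ acts by current automorphisms $T_i$ on
the whole completed algebra. Each $T_i$ twists the comultiplication by the
rank one tensor $\R_i$ (Propositions \ref{aut} and \ref{refl}).
\item[(ii)] For every convex order, $\R$ is an ordered product over the
indivisible positive roots. The factor of each real root is the image of
some $\R_j$ under an explicit braid (Proposition \ref{prod}). This includes
roots with infinitely many predecessors and successors, which no reduced
word reaches from either end of the order.
\item[(iii)] On integrable modules $T_i$ is conjugation by a canonical
operator $\sT_i$. These operators satisfy the braid relations, and
$\Delta(\sT_i)=(\sT_i\ot\sT_i)\R_i$ (Proposition \ref{inner}).
\end{itemize}
Result (iii) goes beyond \cite{DK} already for $\mathfrak{sl}_2$: there the
$T_i$ are adjoined to the algebra and their comultiplication is a
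definition. It is the current analogue of the theorem of \cite{KR,LS}.

We do not verify the braid relations case by case. We first show that $\R$
is covariant under each $T_i$. The braid relations and the product formula
then follow from the uniqueness of factorizations. Such factorizations come
from wall-crossing theory \cite{R,KS}, and the use of reflections with
arbitrary convex orders follows \cite{BKT,TW}. The correlation function
method is due to Enriquez \cite{E}. On the Cartan currents our action is
that of \cite{BP,C}.

The results have two limitations. First, the factors of imaginary roots are
given by an alternating sum, and we do not obtain an exponential form for
them. Second, $U$ is the Drinfeld double, that is, the quotient by the
radical of the pairing. This is the algebra defined by Drinfeld's Serre
relations in all finite types and in the toroidal types other than $A_1$
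\cite{NT1,N3}. For general $\g$ it may have further relations.

\section{Composed root currents}

Let $\a_i$, $i\in I$, be the simple roots, $Q\supset Q_+$ the root lattice
and its positive cone, and $(a_{ij})$ the Cartan matrix. Put
$q_i=q^{(\a_i,\a_i)/2}$, $q_{ij}=q^{(\a_i,\a_j)}$ and
$g_{ij}(t)=(q_{ij}t-1)/(t-q_{ij})$. The $\C[\ga^{\pm1}]$-algebra $\tU$ has
generators $e_{i,n},f_{i,n},h_{i,n},K_i^{\pm1}$, collected in the currents
$e_i(z)=\sum_n e_{i,n}z^{-n}$, $f_i(z)=\sum_n f_{i,n}z^{-n}$ and
\[
\psi_i(z)=K_i\exp\sum_{n>0}h_{i,n}z^{-n},\qquad
\ph_i(z)=K_i^{-1}\exp\sum_{n>0}h_{i,-n}z^{n}.
\]
The $\psi$'s commute with each other, as do the $\ph$'s. The other relations are
\begin{equation}\label{quad}
\begin{aligned}
(z-q_{ij}w)e_i(z)e_j(w)&=(q_{ij}z-w)e_j(w)e_i(z),\\
(q_{ij}z-w)f_i(z)f_j(w)&=(z-q_{ij}w)f_j(w)f_i(z),
\end{aligned}
\end{equation}
\begin{equation}\label{cart}
\begin{gathered}
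\psi_i(z)e_j(w)=g_{ij}(z/w)e_j(w)\psi_i(z),\quad
\psi_i(z)f_j(w)=g_{ij}(z/\ga w)^{-1}f_j(w)\psi_i(z),\\
\ph_i(z)e_j(w)=g_{ij}(z/w)e_j(w)\ph_i(z),\quad
\ph_i(z)f_j(w)=g_{ij}(\ga z/w)^{-1}f_j(w)\ph_i(z),\\
\psi_i(z)\ph_j(w)=g_{ij}(z/w)\,g_{ij}(z/\ga^2w)^{-1}\ph_j(w)\psi_i(z),
\end{gathered}
\end{equation}
\begin{equation}\label{ef}
[e_i(z),f_j(w)]=\frac{\delta_{ij}}{q_i-q_i^{-1}}
\bigl(\delta(z/\ga w)\psi_i(z)-\delta(\ga z/w)\ph_i(z)\bigr).
\end{equation}
Relations with $\psi_i(z)$ are expanded in $z^{-1}$, and those with
$\ph_i(z)$ in $z$. In the notation of \cite{DK}, $\ga=q^c$,
$\psi_i(z)=K^+_i(zq^{-c/2})$ and $\ph_i(z)=K_i^-(zq^{c/2})$. The algebra is
graded by \emph{weight} in $Q$ and by \emph{degree}, the sum of the mode
indices. Its subalgebras $\tU^+$ and $\tU^-$ are generated by the $e$'s and
by the $f$'s.

For $X=e_{j_1}(z_1)\cdots e_{j_n}(z_n)$ let $X_a$ be the product without its
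$a$th factor. Expanding in $|z_1|\gg\dots\gg|z_n|$, set
\begin{equation}\label{der}
\begin{aligned}
\dR_j(x)X&=\sum_{a:\,j_a=j}\delta(z_a/x)\prod_{b>a}g_{jj_b}(z_a/z_b)\,X_a,\\
\dL_j(x)X&=\sum_{a:\,j_a=j}\delta(z_a/x)\prod_{b<a}g_{jj_b}(z_b/z_a)\,X_a.
\end{aligned}
\end{equation}
These are skew derivations. For instance,
$\dR_j(x)(XX')=X\,\dR_j(x)X'+\dR_j(x)X\cdot\psi_j(x)X'\psi_j(x)^{-1}$.
By \eqref{ef},
\begin{equation}\label{comm}
(q_j-q_j^{-1})[X,f_j(w)]=\dR_j(\ga w)X\cdot\psi_j(\ga w)
-\ph_j(w/\ga)\cdot\dL_j(w/\ga)X .
\end{equation}
The pairing of $\tU^+$ with $\tU^-$ is the homogeneous one with
$\langle1,1\rangle=1$,
$\langle X,Yf_j(x)\rangle=\langle\dR_j(x)X,Y\rangle$ and
$\langle X,f_j(x)Y\rangle=\langle\dL_j(x)X,Y\rangle$. Let $U$ be the quotient
of $\tU$ by its two radicals. As a Drinfeld double, $U$ has the usual
decomposition $U^-\ot U^0\ot U^+$. It has two comultiplications, called
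(I) and (II) in \cite{DK}:
\begin{align*}
\Delta e_i(z)&=e_i(z)\ot1+\ph_i(z)\ot e_i(\ga_1z),&
\Delta f_i(z)&=1\ot f_i(z)+f_i(\ga_2z)\ot\psi_i(\ga_2z),\\
\bD e_i(z)&=e_i(z)\ot1+\psi_i(z)\ot e_i(z/\ga_1),&
\bD f_i(z)&=1\ot f_i(z)+f_i(z/\ga_2)\ot\ph_i(z/\ga_2).
\end{align*}
Here $\ga_1=\ga\ot1$ and $\ga_2=1\ot\ga$. Both send $\ga$ to $\ga_1\ga_2$,
$\psi_i(z)$ to $\psi_i(z)\ot\psi_i(z/\ga_1)$, and $\ph_i(z)$ to
$\ph_i(z)\ot\ph_i(\ga_1z)$. For $J\subset I$, the subalgebra $U_J$ is
generated by the currents with indices in $J$.

We use two symmetries. The first is the isomorphism $\omega$ from the
algebra with parameter $q^{-1}$ onto $U$:
\[
\omega:\quad e_i(z)\leftrightarrow f_i(z),\quad \ga\mapsto\ga^{-1},\quad
\psi_i(z)\mapsto\psi_i(\ga z),\quad \ph_i(z)\mapsto\ph_i(z/\ga).
\]
The second is the anti-automorphism $\sigma$ which fixes $\ga$, sends
$e_i(z),f_i(z)$ to $e_i(1/z),f_i(1/z)$, and exchanges $\psi_i(z)$ with
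$\ph_i(1/z)$.

\medskip
A $Q\times\Z$-graded module $V$ is \emph{smooth} if $e_i(z)v$, $f_i(z)v$ and
$\psi_i(z)^{\pm1}v$ lie in $V((z))$ for all $v$. Modules with degrees
bounded above are smooth, and so are tensor products of smooth modules under
$\Delta$ or $\bD$. The completed algebra $\hU$ is spanned by the homogeneous
operators which are defined on all smooth $U$-modules and commute with
homomorphisms.

A homogeneous matrix coefficient of a product of currents on a smooth module
is the expansion, in $|z_1|\gg\dots\gg|z_n|$, of a rational function
\cite{E,DKP}. Indeed, after multiplication by the linear factors suggested
by \eqref{quad} and \eqref{ef}, each $e$ or $f$ can be moved to the right of
the others. All exponents are then bounded below, and homogeneity leaves a
Laurent polynomial.

Over the field $\C(\ga)$ this gives the following rules. As rational
functions, two currents commute up to the \emph{exchange factor} in
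\eqref{quad} or \eqref{cart}, which is $1$ for $e$ and $f$. Suppose that all
$\ph^{\pm1}$ stand on the left and all $\psi^{\pm1}$ on the right. Then the
poles in the torus are simple. They lie at $z=q_{ij}w$ for $e_i(z)$ to the
left of $e_j(w)$, at $w=q_{ij}z$ for $f_i(z)$ to the left of $f_j(w)$, and at
$z=\ga^{\pm1}w$ for $e_i(z)$ and $f_i(w)$, where
\begin{equation}\label{res}
\Bigl(1-\frac{\ga w}z\Bigr)e_i(z)f_i(w)\Big|_{z=\ga w}
=\frac{\psi_i(z)}{q_i-q_i^{-1}},\qquad
\Bigl(1-\frac w{\ga z}\Bigr)e_i(z)f_i(w)\Big|_{w=\ga z}
=\frac{-\ph_i(z)}{q_i-q_i^{-1}} .
\end{equation}
Conversely, these rules for products of two currents imply
\eqref{quad}--\eqref{ef}. The rules, and the wheel condition below, are
invariant under $\omega$ and $\sigma$. So we may apply both symmetries to
any identity derived from them.

Let $\cC$ be the space of functionals $G$ on the weight spaces of $\tU^+$ of
the form
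\begin{equation}\label{corr}
G\bigl(e_{j_1}(z_1)\cdots e_{j_n}(z_n)\bigr)=\pm P(z_1,\dots,z_n)
\prod_{a<b}\frac{(z_a-z_b)^{\delta_{j_aj_b}}}{z_a-q_{j_aj_b}z_b}.
\end{equation}
Here $P$ is a Laurent polynomial, symmetric in the variables of each colour
$j$, and the sign is dictated by \eqref{quad}. The matrix coefficients of
smooth $\tU$-modules lie in $\cC$. The space $\cC$ is the big shuffle
algebra. The pairing identifies $U^-$ with its subalgebra generated by the
functions of one variable. Right and left multiplication by $f_j(x)$ are
the transposes of $\dR_j(x)$ and $\dL_j(x)$. We need the following theorem
of Negu\c t \cite[Theorem 1.2]{N1}: \emph{an element of $\cC$ which vanishes
on the radical in $\tU^+$ belongs to $U^-$.}

Let $\hU^+$ be the graded dual of $U^-$. All such duals carry the topology
of pointwise convergence. By the theorem just quoted, $\hU^+$ acts on smooth
$U$-modules. The product and the derivations \eqref{der} extend to it by
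continuity. An element of nonzero weight which is killed by all $\dL_j$, or
by all $\dR_j$, is zero. We define $\hU^-$ and its derivations by applying
$\omega$.

\begin{proposition}\label{test}
\begin{itemize}
\item[\rm(a)] Every homogeneous element of $U^-\subset\cC$ is a matrix
coefficient of a smooth module. Hence $\hU^\pm$ embed in $\hU$. The
$h_{j,-1}$ are linearly independent in $\hU$.
\item[\rm(b)] If $X\in\hU^+$ commutes with $f_j(w)$, then $\dL_jX=\dR_jX=0$.
\item[\rm(c)] An element of $\hU$ which vanishes on all smooth modules over
$\C(\ga)$ is zero.
\end{itemize}
\end{proposition}

The proof is in Appendix A. By (c), a calculation with generic $\ga$ is valid
at every level.

\medskip
Fix $i\in I$. Write $p=q_i$ and $[r]=(p^r-p^{-r})/(p-p^{-1})$, and omit the
index $i$ from $e_i,f_i,\psi_i,\ph_i,K_i,h_{i,n}$. For $j\ne i$ put
$m=m_j=-a_{ij}$ and $x_s=p^{2s-2-m}z$.

The polynomial $P$ of an element of $U^-$ satisfies the \emph{wheel
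condition}: it vanishes when a variable of colour $j$ equals $z$ and $m+1$
variables of colour $i$ equal $x_1,\dots,x_{m+1}$. Indeed, the equations
$x_1=q_{ij}z$, $x_{s+1}=q_{ii}x_s$, $z=q_{ij}x_{m+1}$ form a cycle, so each
term of a shuffle product has a vanishing factor. Let $\cC_i\supset U^-$ be
the subalgebra of $\cC$ defined by these conditions for all $j\neq i$.

For $0\le r\le m$ define the \emph{strings}
\[
e_j^{[r]}(z)=e_j(z)e(x_1)\cdots e(x_r),\qquad
f_j^{[r]}(z)=f(x_r)\cdots f(x_1)f_j(z).
\]
They are values of rational functions at regular points. We also need
$\check e_j^{[r]}(z)=\sigma\bigl(e_j^{[r]}(1/z)\bigr)
=e(p^{m+2-2r}z)\cdots e(p^mz)e_j(z)$. The exchange factor of $e(x)$ with
$e_j^{[r]}(z)$ telescopes:
\[
\chi_r(x)=g_{ij}(x/z)\prod_{s=1}^rg_{ii}(x/x_s)
=p^{2r-m}\frac{(x-x_0)(x-x_{m+1})}{(x-x_r)(x-x_{r+1})}.
\]
Put $c_r=(p-p^{-1})[r][m+1-r]$ and $\kappa_j=(p-p^{-1})^m[m]!$. For $1\le r\le m$,
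\begin{equation}\label{const}
\lim_{x\to x_r}\Bigl(1-\frac{x_r}x\Bigr)\chi_{r-1}(x)
=\lim_{x\to x_r}\Bigl(1-\frac x{x_r}\Bigr)\chi_r(x)=-c_r,\qquad
\prod_{r=1}^m(p-p^{-1})c_r=\kappa_j^2 .
\end{equation}
We have $g_{ii}(x_s/x_{s+1})=0$, and $g_{ij}(z/x_1)=0$ when $m>0$. So
\eqref{der} and \eqref{comm} give
\begin{equation}\label{lower}
\dL_ie_j^{[r]}(z)=0,\qquad
[e_j^{[r]}(z),f(y)]=\frac{\delta(x_r/\ga y)}{p-p^{-1}}\,e_j^{[r-1]}(z)\psi(x_r),
\end{equation}
where $e_j^{[-1]}=0$.

In $e(x)e_j^{[r-1]}(z)$ the factors of \eqref{corr} which contain $x$
multiply to $1/(x-x_r)$. Thus the only pole is $x=x_r$, and for $r=m+1$ the
wheel condition removes it. Let $\mathsf E(Y)$ be the constant term in $x$ of
$e(x)Y-\ph(x)Y\ph(x)^{-1}e(x)$. For $Y=e_j^{[r-1]}(z)$ the two terms are the
two expansions of one rational function. Hence \eqref{const} gives
\begin{equation}\label{raise}
\mathsf E\,e_j^{[r-1]}(z)=-c_r\,e_j^{[r]}(z)\quad(1\le r\le m),\qquad
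e(x)e_j^{[m]}(z)\ \text{ has no poles.}
\end{equation}

\begin{proposition}\label{strings}
Let $\cM$ be $U^-$ or $\cC_i$. In the graded dual $\cM^*$, the kernel of
$\dR_i$ is the closure of the algebra generated by the modes of all
$\check e_j^{[r]}$. The same holds for $\dL_i$ and the $e_j^{[r]}$.
\end{proposition}

The proof is in Appendix B.

\section{The automorphisms}

With $z'=p^{-2}z$ and $j\ne i$, define $T=T_i$ by $T\ga=\ga$ and
\begin{equation}\label{T}
\begin{aligned}
Te(z)&=-f(z'/\ga)\,\psi(z')^{-1},&Te_j(z)&=(-1)^m\kappa_j\,e_j^{[m]}(z),\\
Tf(z)&=-\ph(z'/\ga)^{-1}e(z'/\ga),\quad&Tf_j(z)&=\kappa_j\,f_j^{[m]}(z),\\
T\psi(z)&=\psi(z')^{-1},&T\psi_j(z)&=\psi_j(z)\psi(x_1)\cdots\psi(x_m),\\
T\ph(z)&=\ph(z')^{-1},&T\ph_j(z)&=\ph_j(z)\ph(x_1)\cdots\ph(x_m).
\end{aligned}
\end{equation}
These formulas are invariant under $\omega\sigma$. For simply laced $\g$, on
the node $i$ and its neighbours, they are those of \cite{DK} up to constants
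and the substitution $z\mapsto q^{-2}z$. The substitution is needed if the
remaining currents are to stay fixed. Without it, the relation between a
neighbour of $i$ and a more distant node fails for $\mathfrak{sl}_4$.

\begin{proposition}\label{aut}
\begin{itemize}
\item[\rm(a)] On every smooth $U$-module the currents \eqref{T} define a new
smooth $U$-module structure. The resulting map $T_i$ is an automorphism of
$\hU$. Its inverse is given by the formulas $\sigma T_i\sigma=\omega T_i\omega^{-1}$.
\item[\rm(b)] $T_i$ maps $\ker\dR_i\subset\hU^+$ continuously onto
$\ker\dL_i\subset\hU^+$, and $\ker\dL_i\subset\hU^-$ continuously onto
$\ker\dR_i\subset\hU^-$.
\item[\rm(c)] The $T_i$ satisfy the braid relations of the Weyl group of $\g$.
\end{itemize}
\end{proposition}

Part (c) is proved in Appendix C. It is not used before Section 5.

\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
The new currents are smooth, and weights are changed by $s_i$. In Steps 1--3
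we work over $\C(\ga)$. For $k\ne i$, possibly equal to $j$, put $n=m_k$ and
$y_t=p^{2t-2-n}w$.

\emph{Step 1: exchange factors.} In computing them, $\psi_j(z)$ counts as
$e_j(z)f_j(z/\ga)$, and $\ph_j(z)$ as $e_j(z)f_j(\ga z)$. So $T$ acts as the
substitution $e(z)\mapsto e(z')^{-1}$, $e_j(z)\mapsto e_j(z)\prod_se(x_s)$,
together with the same substitution for the $f$'s. The factor of the pair
$(i,i)$ is clearly preserved. That of $(i,j)$ is preserved because
$\chi_m(x)=g_{ij}(p^2x/z)^{-1}$. That of $(j,k)$ is multiplied by
\[
\prod_{s=1}^mg_{ik}(x_s/w)\prod_{t=1}^ng_{ij}(p^2y_t/z)
=p^{-2mn}\prod_s\frac{x_s-y_{n+1}}{x_s-y_1}\prod_t\frac{x_m-y_t}{x_0-y_t}.
\]
This equals $1$, as one sees by telescoping
$\prod_{s,t}(x_s-y_{t+1})/(x_s-y_t)$ once in $t$ and once in $s$.

\emph{Step 2: poles and residues.} Up to $\omega\sigma$ there are four cases.

(1) The product $Te(z)Te(w)$ equals
$g_{ii}(z/w)f(z'/\ga)f(w'/\ga)\psi(z')^{-1}\psi(w')^{-1}$. The zero of
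$g_{ii}$ cancels the pole of $ff$, which leaves only $z=p^2w$. Next,
$Tf(w)Te(z)=\ph(w'/\ga)^{-1}e(w'/\ga)f(z'/\ga)\psi(z')^{-1}$. Applying
\eqref{res} to the middle pair gives \eqref{res} for the new currents.

(2) By \eqref{lower}, $Te_j(z)Te(u)$ has at most a simple pole, at
$p^{-2}u=x_m$, that is, at $z=q_{ij}u$. By \eqref{raise}, $Tf(u)Te_j(z)$ has
no poles.

(3) In $e_j^{[m]}(z)e_k^{[n]}(w)$, the factors of \eqref{corr} which join the
two strings multiply to a constant times
\[
\frac{(z-w)^{\delta_{jk}}}{z-q_{jk}w}\;\prod_{s=1}^m\frac1{x_s-y_{n+1}}\;
\prod_{t=1}^n\frac1{x_{m+1}-y_t}.
\]
The last $m+n$ denominators vanish at $z/w=p^{m+n+2-2s}$ and
$z/w=p^{2t-2-m-n}$. These points are distinct. At each of them the variables
contain a wheel, so $P$ vanishes. Only the simple pole $z=q_{jk}w$ remains.

(4) The poles of $Tf_k(w)Te_j(z)$ lie in the disjoint sets $z/w\in\ga p^\Z$
and $z/w\in\ga^{-1}p^\Z$. By $\omega\sigma$ it is enough to treat the first
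set. Consider $H=f_k^{[n]}(w)e_j(z)e(u_1)\cdots e(u_m)$ with independent
$u_s$. By the $\omega\sigma$-image of \eqref{lower}, the product of
$f_k^{[n]}(w)$ and $e(u)$ is singular only at $\ga u=y_n$. So the only
relevant pole of $H$ is the simple pole $z=\ga w$, which occurs when $j=k$.
There $x_r=\ga y_r$, and $(q_j-q_j^{-1})(1-\ga w/z)H$ becomes
\[
f(y_m)\cdots f(y_1)\,\psi_j(z)\,e(u_1)\cdots e(u_m).
\]
Put $u_1=x_1$, $u_2=x_2,\dots$ in turn. At the $r$th step, moving $e(u_r)$
past $\psi_j(z)\psi(x_1)\cdots\psi(x_{r-1})$ gives the factor
$\chi_{r-1}(u_r)^{-1}$, whose zero cancels the pole of $f(y_r)e(u_r)$. By
\eqref{res} and \eqref{const}, this pair is replaced by
$-\psi(x_r)/((p-p^{-1})c_r)$. The outcome is
$(-1)^m\kappa_j^{-2}\,T\psi_j(z)$, as \eqref{res} requires.

Thus the new currents define a smooth $\tU$-module.

\emph{Step 3: the inverse and the wheel condition.} We have
\begin{equation}\label{down}
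Te(p^2x)\,e_j^{[r]}(z)=-\chi_r(x)^{-1}e_j^{[r]}(z)f(x/\ga)\psi(x)^{-1}.
\end{equation}
For $r\ge1$, by \eqref{lower} and \eqref{const}, its value at $x=x_r$ is
$e_j^{[r-1]}(z)/((p-p^{-1})c_r)$. Therefore
\begin{equation}\label{Tstr}
T\check e_j^{[r]}(z)\in\C^\times e_j^{[m-r]}(z),\qquad
T\bigl((-1)^m\kappa_j\check e_j^{[m]}(z)\bigr)=e_j(z).
\end{equation}
With $\check T=\sigma T\sigma$, this says that $T\check Te_j=e_j$. By
symmetry, $T\check Tf_j=f_j$. The same identity for the other currents is
immediate from \eqref{T}, and $\check TT=1$ follows by applying $\sigma$.

The wheel condition says that $e(u)\check e_j^{[m]}(z)$ is regular at
$u=p^{-m}z$. By \eqref{down} with $r=0$, the product $Te(u)e_j(z)$ can be
singular only at $u=p^{m+2}z$. So the functionals
$G(X)=\langle\xi,T(X)v\rangle$, for homogeneous $v$ and $\xi$, lie in
$\cC_i$. Hence $T(X)\in\hU$ is defined for all $X\in\cC_i^*$. By
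Proposition \ref{strings}, \eqref{Tstr} and Proposition \ref{test}(a),
\begin{equation}\label{kerker}
\dR_iX=0\quad\Longrightarrow\quad T(X)\in\hU^+\ \text{ and }\ \dL_iT(X)=0 .
\end{equation}

\emph{Step 4: the radical.} We show that all these $G$ lie in $U^-$, by
induction on the height of their weight $\b\neq0$. Let $X\in\cC_i^*$ have
weight $\b$ and vanish on $U^-$. Its derivatives also vanish on $U^-$, so $T$
kills them by induction. By \eqref{comm} for the new currents, $T(X)$
commutes with all $Tf_k$, $k\in I$. It therefore commutes with
$f_j=T\check Tf_j$ for $j\neq i$. If moreover $\dR_iX=0$, then
\eqref{kerker} and Proposition \ref{test}(b) show that all $\dL_k$ kill
$T(X)\in\hU^+$. So $T(X)=0$.

Thus $G$ is annihilated by the annihilator of $U^-+\sum_d\cC_if_{i,d}$, and
so belongs to this subspace. On the other hand, the functionals
$D_dG=G(\,\cdot\,e_{i,d})$ lie in $U^-$ by induction. Apply part (b) of the
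Lemma of Appendix A to $\cC_i/U^-$; its hypotheses are checked in Appendix B.
We get $G\in U^-$.

So $T$ kills the radical in $\tU^+$. The same proof with left and right
interchanged applies to $\check T$. Applying $\omega$, we see that both maps
also kill the radical in $\tU^-$. This proves (a). Part (b) follows from
\eqref{kerker}, its analogue for $\check T$, and $\omega$.
\end{proof}

The automorphisms $e_j(z)\mapsto t_jz^{n_j}e_j(z)$,
$f_j(z)\mapsto t_j^{-1}z^{-n_j}f_j(z)$, $K_j\mapsto\ga^{n_j}K_j$ form a
group. By \eqref{T}, $T_i$ normalizes this group and reflects the coweight
$(n_j)$. This is the lattice part of the extension in \cite{DK}.

\section{The universal $R$-matrix and its reflections}

Let $\cG$ be the group of series $Z=1+\sum Z[\mu]$, $0\neq\mu\in Q_+$, where
$Z[\mu]\in\prod_{d}\hU^-_{-\mu,-d}\,\widehat\ot\,\hU^+_{\mu,d}$. Here
$\widehat\ot$ denotes the dual of the tensor product of the preduals. Each
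$Z[\mu]$ acts on tensor products of smooth modules, because only finitely
many $d$ contribute on a given vector. By Proposition \ref{test}(a) it is
determined by this action.

Identities between such series are read separately in each weight of the
second factor. An intertwining identity which holds for $x\in U$ also holds
for the modes of composed currents, since these are convergent sums of
monomials with a bounded number of $e$'s and $f$'s.

Define $\R\in\cG$ as follows. Pairing its second factor with $Y\in U^-$ of
weight $-\sum n_j\a_j$ gives $\prod_j(q_j^{-1}-q_j)^{n_j}\,Y$. Let $\R_J$ be
the part of $\R$ with weights supported on $J\subset I$. In rank one \cite{KT,DK},
\[
\R_i=\overrightarrow{\prod_{n\in\Z}}
\exp_{q_i^2}\bigl((q_i^{-1}-q_i)f_{i,-n}\ot e_{i,n}\bigr),\qquad
\exp_t(x)=\sum_{n\ge0}\frac{(1-t)^nx^n}{(1-t)\cdots(1-t^n)} .
\]
This is the ordered exponential integral of \cite{DK,DKP}. The Cartan factor
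$\mathcal K$, when it exists, conjugates $\bD$ into $\Delta^{\rm op}$. It
plays no part below. The next statement is the usual property of the
canonical tensor of a double.

\begin{proposition}\label{uniq}
We have $\R\,\Delta(x)=\bD(x)\,\R$ for all $x\in U$. The series $\R_J$ is the
only element of $\cG$ supported on $J$ which satisfies this identity for all
$x=f_j(w)$, $j\in J$.
\end{proposition}

\begin{proof}
The definition gives
\begin{equation}\label{dR}
(1\ot\dR_j(x))\R=(q_j^{-1}-q_j)\R\,(f_j(x)\ot1),\quad
(1\ot\dL_j(x))\R=(q_j^{-1}-q_j)(f_j(x)\ot1)\,\R .
\end{equation}
With \eqref{comm}, this is the identity for $f_j$. For $e_j$, pair the second
factor with $Y=f_{j_1}(w_1)\cdots f_{j_n}(w_n)$. Iterating \eqref{der} gives
\begin{align*}
\langle e_j(x)X,Y\rangle&=\sum_{a:\,j_a=j}\delta(x/w_a)\prod_{b<a}
g_{jj_b}(w_a/w_b)\langle X,Y_a\rangle,\\
\langle Xe_j(x),Y\rangle&=\sum_{a:\,j_a=j}\delta(x/w_a)\prod_{b>a}
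g_{jj_b}(w_b/w_a)\langle X,Y_a\rangle,
\end{align*}
expanded in $|w_1|\ll\dots\ll|w_n|$. The identity becomes the expansion of
$[e_j(z),Y]$ by \eqref{ef}, with $\psi_j$ moved to the left and $\ph_j$ to
the right. The comultiplied Cartan currents commute with $f_j(w)\ot e_j(w)$.
They therefore commute with $\R$, since the pairing is supported on diagonals.

A nonzero component of least height in the difference of two solutions would
commute with all $1\ot f_j(w)$, $j\in J$. Proposition \ref{test}(b) excludes this.
\end{proof}

The map $\omega$ exchanges $\Delta$ and $\bD^{\rm op}$. By uniqueness it
takes $\R_J$ to $(\R_J^{21})^{-1}$.

For a linear function $\theta:Q\to\mathbb R$, induction on height gives a
unique factorization
\[
\R=\R^\theta_-\,\R^\theta_0\,\R^\theta_+
\]
in $\cG$, where the nonzero weights of the three factors satisfy $\theta<0$,
$\theta=0$ and $\theta>0$ respectively.

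\begin{proposition}\label{refl}
Put $\Delta^{T}=(T_i^{-1}\ot T_i^{-1})\circ\Delta\circ T_i$.
\begin{itemize}
\item[\rm(a)] $\Delta^{T}(x)\,\R_i=\R_i\,\Delta(x)$ for all $x\in U$.
\item[\rm(b)] $(T_i\ot T_i)(\R\,\R_i^{-1})=\R_i^{-1}\R$.
\item[\rm(c)] If $\theta(\a_i)>0$, then $(T_i\ot T_i)\R_0^\theta=\R_0^{s_i\theta}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Substitution of \eqref{T} shows that $\Delta^T=\bD$ on $e(z)$, $f(z)$ and
all Cartan currents. For these, (a) follows from Proposition \ref{uniq}.

Let $j\ne i$, and expand $\Delta\bigl(e_j(z)e(x_1)\cdots e(x_m)\bigr)$.
Suppose that one current goes to the first tensor factor and the next one to
the second. Moving the resulting $\ph$ to the left produces $g_{ij}(z/x_1)=0$
or $g_{ii}(x_s/x_{s+1})=0$, and no poles. So the second factor of a nonzero
term is $1$ or a string $e_j^{[r]}$. By \eqref{Tstr},
\begin{equation}\label{DT}
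\Delta^Te_j(z)=\Delta e_j(z)+\sum_{r=1}^mb_r(z)\ot\check e_j^{[r]}(\ga_1z)
\end{equation}
for some currents $b_r$. Put $Z=\Delta^T(e_j(z))\R_i-\R_i\Delta(e_j(z))$.
Since $e_j\ot1$ commutes with $\R_i$, the second factors of $Z$ lie in
$\hU^+$ and have weights $\a_j+r\a_i$ with $r\ge1$. Since $[e_j,f]=0$, we
have $Z\Delta(f(w))=\bD(f(w))Z$. So the component with least $r$ commutes
with $1\ot f(w)$, and its second factor is killed by $\dL_i$ and $\dR_i$. But
every monomial of weight $-\a_j-r\a_i$ in $U^-$ begins or ends with a mode of
$f$. Hence this component vanishes, and $Z=0$. For $f_j$ the argument is the
same, with the tensor factors exchanged and $e(w)\ot1$ in place of $1\ot f(w)$.

(b) Let $\cG_i\subset\cG$ be the subgroup of series killed by $\dL_i\ot1$ and
$1\ot\dR_i$. By Proposition \ref{aut}(b), $T\ot T$ is a homomorphism
$\cG_i\to\cG$. Put $Y=\R\R_i^{-1}$. Apply $1\ot\dR_i$ to $\R=Y\R_i$, and use
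\eqref{dR} for $\R$ and for $\R_i$. The Leibniz rule gives $(1\ot\dR_i)Y=0$.
In the same way $(1\ot\dL_i)(\R_i^{-1}\R)=0$. The image of the last equation
under $\omega$ is $(\dL_i\ot1)Y^{-1}=0$. So $Y\in\cG_i$, and
$Y'=(T\ot T)Y$ lies in $\cG$.

By (a), $Y\Delta^T(x)=\bD(x)Y$, that is, $Y'\Delta(Tx)=(T\ot T)(\bD x)\,Y'$.
The image of (a) under $\omega$ is $\R_i\,(T\ot T)(\bD x)=\bD(Tx)\,\R_i$. Thus
$\R_iY'\Delta(Tx)=\bD(Tx)\R_iY'$. Taking $x=T^{-1}f_j(w)$ and using
uniqueness, we get $\R_iY'=\R$.

(c) Factor $Y=Y_-Y_0Y_+$ according to $\theta$. The components of the factors
are polynomials in those of $Y$, so the factors lie in $\cG_i$. Denote their
images under $T\ot T$ by primes. Then $\R=Y_-\cdot Y_0\cdot Y_+\R_i$ is the
factorization for $\theta$. By (b), $\R=\R_iY'_-\cdot Y'_0\cdot Y'_+$ is the
factorization for $s_i\theta$.
\end{proof}

\section{The product over the positive roots}

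A total order $\prec$ on the indivisible positive roots, real and imaginary,
is \emph{convex} if the convex cones spanned by any initial segment and by
its complement meet only in $0$. In finite type these are the orders given
by the reduced words of the longest element $w_0$.

Fix a convex order. Write a positive real root as
$\b=s_{i_1}\cdots s_{i_n}\a_j$, with $s_{i_1}\cdots s_{i_n}s_j$ reduced. Put
$\b_t=s_{i_1}\cdots s_{i_{t-1}}\a_{i_t}$. Let $\epsilon_t=1$ if
$\b_t\prec\b$, and $\epsilon_t=-1$ otherwise. Define
\[
e_\b(z)=T_{i_1}^{\epsilon_1}\cdots T_{i_n}^{\epsilon_n}e_j(z),\qquad
f_\b(z)=T_{i_1}^{\epsilon_1}\cdots T_{i_n}^{\epsilon_n}f_j(z).
\]

\begin{proposition}\label{prod}
For every convex order there is a unique factorization
\[
\R=\overrightarrow{\prod_\b}\;\R_\b
\]
over the indivisible positive roots in which $\R_\b\in\cG$ has weights in
$\Z_{\geq0}\b$. For every real root $\b$,
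\begin{equation}\label{real}
\R_\b=\overrightarrow{\prod_{d\in\Z}}
\exp_{q_j^2}\bigl((q_j^{-1}-q_j)f_{\b,-d}\ot e_{\b,d}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For indivisible $\mu\in Q_+$, call $\theta\in\mu^\perp$ generic if its kernel
in $Q$ is $\Z\mu$. We first show, by induction on height, that
$\R_0^\theta=1$ for such $\theta$ when $\mu$ is not a root. In this case
$\theta(\a_i)\ne0$ for all $i$.

Suppose that $(\mu,\a_i)>0$ for some $i$. By Proposition \ref{refl}(c),
$\R_0^\theta=(T_i\ot T_i)^{\pm1}\R_0^{s_i\theta}$. Either $s_i\mu$ is a
non-root of smaller height in $Q_+$, or $\Z s_i\mu\cap Q_+=0$. In both cases
$\R_0^{s_i\theta}=1$.

Suppose that $(\mu,\a_i)\le0$ for all $i$. Such a vector is a root if its
support $J$ is connected \cite[Theorem 5.4]{K}. So $J=J_1\sqcup J_2$, with
nonempty parts and no edges between them. The algebras $U_{J_1}$ and
$U_{J_2}$ commute, and $\R_J=\R_{J_1}\R_{J_2}$ by Proposition \ref{uniq}. The
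function $\theta$ vanishes on no nonzero weight of $\R_{J_1}$ or $\R_{J_2}$,
so both have middle factor $1$. As their components commute, $\R_J$ has
middle factor $1$ as well. That middle factor is $\R_0^\theta$.

Now work modulo weights of height greater than $h$. The three factors then
depend only on the signs of $\theta$ on finitely many weights. Let $\theta$
cross one hyperplane $\mu^\perp$ at a generic point $\theta_0$, from
$\theta(\mu)<0$ to $\theta(\mu)>0$. By uniqueness, $\R_+^\theta$ is
multiplied on the left by $\R_0^{\theta_0}$. We have just seen that this
factor is $1$ unless $\mu$ is a root.

Let $\nu_1\prec\dots\prec\nu_N$ be the indivisible positive roots of height
at most $h$. Let $C_l$ be the open convex set of those $\theta$ which are
negative on $\nu_1,\dots,\nu_l$ and positive on the others. It is nonempty
because the order is convex. A generic segment from $C_l$ to $C_{l-1}$
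crosses exactly one of these root hyperplanes, namely $\nu_l^\perp$, at a
generic point $\theta_l$. Since $\R_+^\theta=1$ on $C_N$ and $\R_+^\theta=\R$
on $C_0$,
\[
\R\equiv\R_0^{\theta_1}\cdots\R_0^{\theta_N}.
\]
An ordered factorization into series supported on distinct rays is unique, by
induction on height. So these factorizations are compatible as $h$ grows.
This proves the first claim.

Let $\b=\nu_l$ be real, and let $h$ exceed the heights of all $\b_t$. Put
$\theta^{(t)}=s_{i_t}\cdots s_{i_1}\theta_l$. Then
$\theta^{(t)}(\a_{i_t})=-\theta_l(\b_t)$ has sign $\epsilon_t$. By
Proposition \ref{refl}(c),
$\R_0^{\theta^{(t-1)}}=(T_{i_t}\ot T_{i_t})^{\epsilon_t}\R_0^{\theta^{(t)}}$.
Finally, $\theta^{(n)}$ has kernel $\Z\a_j$, so $\R_0^{\theta^{(n)}}=\R_j$.
This gives \eqref{real}.
\end{proof}

The proof also determines the imaginary factors. Up to any given height,
$\R_\b=\R_0^\theta$ with $\theta=\theta_l$. Solving for $(\R_-^\theta)^{-1}$
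recursively, as in \cite{R}, gives
\[
\R_0^\theta=1+\sum(-1)^{s-1}\R[\mu_1]\cdots\R[\mu_s].
\]
The sum is over sequences of nonzero $\mu_t\in Q_+$ for which
$\theta(\mu_1+\dots+\mu_t)$ is negative when $t<s$ and zero when $t=s$.

\section{The Hopf structure on integrable modules}

For $J$ of finite type, $U_J$ is a quantum affine algebra \cite{B,NT1,N3}.
Call a smooth module \emph{integrable} if, for every $J$ of finite type with
$|J|\le2$, it is a direct sum of irreducible integrable highest weight
$U_J$-modules of type $1$. For finite-dimensional $\g$ this includes all
integrable highest weight modules. A tensor product of two such irreducible
$U_J$-modules under $\Delta$ has the same character as the usual tensor
product. So it is integrable and completely reducible \cite[6.2.2]{L}.
Hence integrable modules are closed under tensor products. The series $\R_i$
is a finite sum on each vector of such a product.

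The \emph{top} of a graded module is its component of highest degree. The
modes $e_0,f_0,K$ act on it. On a tensor product of tops,
$\Delta e_0=e_0\ot1+K^{-1}\ot e_0$ and $\Delta f_0=1\ot f_0+f_0\ot K$. Let
$\st$ be Lusztig's operator $T''_{i,-1}$ on finite-dimensional modules. It
conjugates $e_0,f_0,K$ into $-f_0K^{-1},-Ke_0,K^{-1}$, and $\omega$ takes it
to $\st^{-1}$ \cite[5.2]{L}. For a lowest weight vector $u$ of weight $-m$,
and on tensor products, we have \cite[5.2.2, 5.3.4]{L}
\begin{equation}\label{lus}
\st u=e_0^mu/[m]!,\qquad
\Delta(\st)=(\st\ot\st)\exp_{p^2}\bigl((p^{-1}-p)f_0\ot e_0\bigr).
\end{equation}

Let $L$ be an irreducible integrable highest weight $U_i$-module. Its twist
by $T_i$ is irreducible and has the same level. By \eqref{T}, $\st$
identifies the tops of the two modules, so they have the same highest weight.
Hence $\st$ extends uniquely to an operator $\sT_i$ on $L$ with
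$\sT_ix\sT_i^{-1}=T_i(x)$ for $x\in U_i$. This defines $\sT_i$ on every
integrable module. We write $\Delta(\sT_i)$ for its action on tensor products.

\begin{proposition}\label{inner}
On integrable modules the following hold.
\begin{itemize}
\item[\rm(a)] $\sT_i\,x\,\sT_i^{-1}=T_i(x)$ for all $x\in U$.
\item[\rm(b)] The $\sT_i$ satisfy the braid relations.
\item[\rm(c)] $\Delta(\sT_i)=(\sT_i\ot\sT_i)\,\R_i$.
\end{itemize}
For finite-dimensional $\g$ it follows that
$\R=(\sT_{w_0}\ot\sT_{w_0})^{-1}\Delta(\sT_{w_0})$.
\end{proposition}

\begin{proof}
(a) Decompose the module over $U_i$. Let $\pi_d$ be the projection onto the
vectors of \emph{depth} $d$, that is, of degree $d$ below the top of their
summand. For $j\ne i$ put $Y(z)=\sT^{-1}\,Te_j(z)\,\sT-e_j(z)$. It satisfies
the same relations with $U_i$ as $e_j(z)$. So it commutes with the $f_n$, its
commutator with $h_n$ is a multiple of $z^nY$, and
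\begin{equation}\label{Yrel}
e_{n+1}Y-p^{-m}z\,e_nY=p^{-m}Ye_{n+1}-z\,Ye_n .
\end{equation}

First we show that $\pi_0Y\pi_0=0$. Let $y$ be a block of $\pi_0e_{j,n}\pi_0$
between two tops. The maps between these tops form a finite-dimensional
module under $e_0\cdot y=e_0y-K^{-1}yKe_0$ and $f_0\cdot y=[f_0,y]K^{-1}$, and
evaluation $y\ot v\mapsto yv$ is an intertwiner. Our $y$ is a lowest weight
vector of weight $-m$. By \eqref{lus}, $\st y\st^{-1}=e_0^m\cdot y/[m]!$. By
\eqref{raise}, $Te_j=\mathsf E^me_j/[m]!$. Also
$\pi_0\mathsf E(X)\pi_0=e_0\cdot(\pi_0X\pi_0)$, since positive modes kill the
tops. The claim follows.

Next we show that $\pi_0Y\pi_d=0$, by induction on $d$. A vector of depth
$d>0$ is a sum of vectors $e_nv$, $f_nv$, $h_nv$ with $n<0$ and $v$ of depth
$d+n$. The projection $\pi_0$ kills the images of negative modes. So the
relations above reduce each case to a smaller depth.

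Finally we show that $\pi_dY=0$, by induction on $d$. The same relations and
the induction hypothesis show that all positive modes kill the image of
$\pi_dY$. A vector of positive depth with this property is zero.

Thus (a) holds for $e_j$. Applying $\omega$ gives
$\sT^{-1}f_j\sT=T^{-1}f_j$. As $Tf_j$ is built from $f_j$ and $f$, we get
$\sT^{-1}(Tf_j)\sT=f_j$. The Cartan currents are recovered from \eqref{ef}.
Here $K_j$ is determined by $K_j-K_j^{-1}$, because its eigenvalues are
powers of $q$.

(b) By (a) and Proposition \ref{aut}(c), the ratio of the two sides of a
braid relation commutes with $U_{\{i,j\}}$. On the tops of the
$U_{\{i,j\}}$-summands, $\sT_i$ and $\sT_j$ are Lusztig's operators, so the
ratio is $1$ there \cite[39.4.3]{L}. These tops generate the module.

(c) The identity involves only $U_i$. Every irreducible integrable highest
weight $U_i$-module occurs in one over $U_p(\widehat{\mathfrak{sl}}_3)$. So we
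may assume that $\g=\mathfrak{sl}_3$ and $I=\{i,j\}$, and consider $V\ot W$
with $V,W$ irreducible.

By (a) and Proposition \ref{refl}(a), the operator
$\Delta(\sT)^{-1}(\sT\ot\sT)\R_i$ commutes with $\Delta(U)$. It also
preserves the $\a_j$-coordinate of the weight in $W$. So its fixed space $F$
is a submodule which is graded by that coordinate. By \eqref{lus}, $F$
contains the tensor product of the tops.

It follows that $F$ is stable under the parts of $\Delta e_j$,
$\Delta(Te_j)$, $\Delta f_j$ and $\Delta(T^{-1}f_j)$ which preserve that
coordinate. These parts are
\[
e_j\ot1,\qquad Te_j\ot1,\qquad f_j\ot\psi_j,\qquad T^{-1}f_j\ot T^{-1}\psi_j .
\]
The second comes from \eqref{DT}. For the fourth, $T^{-1}f_j(z)$ is
proportional to $f_j(z)f(pz)$, and $\psi_j(\ga z)f(pz)=0$.

Fix a weight vector $w\neq0$ in the top of $W$. The $\psi$'s act on it by
scalars. So the nonzero space $V'=\{v:v\ot w\in F\}$ is stable under the
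$K$'s, $e_j$, $f_j$, $Te_j$ and $T^{-1}f_j$, and in particular under $U_j$.
By \eqref{comm}, $[Te_j(z),f_j(u)]$ is a nonzero multiple of
$\delta(\ga z/u)\ph_j(z)e(p^{-1}z)$. Hence $V'$ is stable under $e$, and by
$\omega$ also under $f$. So $V'=V$.

The formulas for $\Delta$ show that $\{w\in W:V\ot w\subset F\}$ is stable
under the Cartan currents, and then under the $f$'s. It is stable under the
$e$'s because the series $\ph_k(z)$ are invertible. It is nonzero, so
$F=V\ot W$.

Finally, let $w_0=s_{i_1}\cdots s_{i_N}$ be reduced. By (a) and (c),
$(\sT_{w_0}\ot\sT_{w_0})^{-1}\Delta(\sT_{w_0})$ is the product, over
$t=1,\dots,N$, of the images of $\R_{i_t}$ under
$T_{i_N}^{-1}\cdots T_{i_{t+1}}^{-1}$. By Proposition \ref{prod} this is $\R$.
\end{proof}

\appendix
\section{Freeness and a family of smooth modules}

The following is a form of the standard argument for Hopf modules.

\begin{lemma}
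Let $A=\bigoplus_{r\ge0}A_r$ be a graded algebra with $A_0=\C$, and let $M$
be a nonnegatively graded right $A$-module. Suppose that a family of
operators $D$ of degree $-1$ acts on $A$ and on $M$, with
$D(ba)-bD(a)\in MA_r$ for $b\in M$ and $a\in A_r$. Suppose also that no
nonzero element of $A_+=\bigoplus_{r>0}A_r$ is killed by all $D$. Then
\begin{itemize}
\item[\rm(a)] $M$ is free;
\item[\rm(b)] no nonzero element of $MA_+$ is killed by all $D$;
\item[\rm(c)] $M'\cap MA_+=M'A_+$ for every $D$-stable graded submodule $M'$.
\end{itemize}
\end{lemma}

\begin{proof}
Homogeneous lifts $b_l$ of a basis of $M/MA_+$ generate $M$. Let
$y=\sum b_la_l$ with some $a_l\neq0$. Let $r$ be the least degree occurring
in the $a_l$, and let $a_l'$ be their components of degree $r$. Then
\[
D_1\cdots D_r\,y\equiv\sum_lb_l\,D_1\cdots D_r(a_l')\pmod{MA_+},
\]
and the right side is nonzero for suitable $D_1,\dots,D_r$. This proves (a).
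It also proves (b), since there $r\geq1$. By (a), $M/M'$ is free. So $M'$ is
a direct summand, which gives (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
For $N\ge1$ let $A^+\subset U^+$ and $A^-\subset U^-$ be generated by the
modes with index at least $N$. The algebra $A^+$ is stable under the $\dR_j$
and under conjugation by the $\psi_j$. Grade $U^+$ by height and apply the
Lemma to the modes of the $\dR_j$. We find that $U^+$ is a free right
$A^+$-module, with a homogeneous basis $\{b^+\}$. By $\omega$, $U^-$ is free
over $A^-$, with a basis $\{b^-\}$.

Let $A^0$ be generated by $\ga^{\pm1}$, the $K_j^{\pm1}$ and the $h_{j,n}$
with $n>0$. Let $\{b^0\}$ be the monomials in the $h_{j,n}$ with $n<0$. The
relations show that $A=A^-A^0A^+$ is a subalgebra. Filter $U$ by the number
of $e$'s and $f$'s. The $e$'s commute with the $f$'s in the associated graded
algebra, so the products $b^0b^-b^+$ form a basis of $U$ as a right
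$A$-module. Put
\[
V_N=U\ot_A\C[\ga^{\pm1},K_j^{\pm1}],\qquad v=1\ot1,
\]
where the elements of $A$ of positive degree act by zero. This is a free
right $\C[\ga^{\pm1},K_j^{\pm1}]$-module with basis $b^0b^-b^+v$. By the
relations, the vectors satisfying the smoothness conditions form a submodule.
It contains $v$, so $V_N$ is smooth.

(a) We have $U^+v\cong U^+/U^+A^+_+$. By \eqref{corr}, any given element of
$U^-\subset\cC$ vanishes on $U^+A_+^+$ when $N$ is large. The vectors
$h_{j,-1}v$ belong to our basis.

(b) Apply \eqref{comm} to $v$. In our basis the first term has coefficients
in $\C[\ga^{\pm1}]K_j$, and the second in $\C[\ga^{\pm1}]K_j^{-1}$. So both
vanish. Thus $\dR_jX$ and $\dL_jX$ kill $v$ for every $N$, and are zero.

(c) The trivial module is a quotient of $V_1$. So any smooth $V$ is a
quotient of $V\ot V_1$. The latter is free over $\C[\ga^{\pm1}]$, and hence
embeds in a smooth module over $\C(\ga)$.
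\end{proof}

\section{The kernel of a skew derivation}

We prove Proposition \ref{strings}. By $\sigma$ it suffices to treat $\dR_i$.
Let $A\subset U^-$ be generated by the $f_{i,d}$. The kernel of $\dR_i$ is
the annihilator of $\cM A_+$. It contains all products of the strings
$\check e_j^{[r]}$, by the $\sigma$-image of \eqref{lower}. We must show that
an element $G\in\cM$ which vanishes on these products lies in $\cM A_+$.

Fix the variables $z_1,\dots,z_n$ of colours $j_1,\dots,j_n\neq i$, and
denote those of colour $i$ by $u_1,\dots,u_k$. Let $\mathbb F=\C(z_1,\dots,z_n)$,
let $M_k=\mathbb F[u_1^{\pm1},\dots,u_k^{\pm1}]^{S_k}$, and let
$M=\bigoplus_kM_k$. The map $G\mapsto P$ embeds the corresponding part of
$\cM$ in $M$. Put $\rho(u)=\prod_a(z_a-q_{ij_a}u)$. By \eqref{der}, right
multiplication by $f_{i,d}$ is
\begin{equation}\label{mult}
P\longmapsto\sum_{s=1}^ku_s^d\,\rho(u_s)\prod_{t\ne s}\frac{p^2u_s-u_t}{u_s-u_t}
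\;P(u_1,\dots,\widehat{u_s},\dots,u_k).
\end{equation}
The operators $D_dG=G(\,\cdot\,e_{i,d})$ are the modes of $D(x)$, where
$D(x)P$ is the expansion at $x=0$ of
$P(u_1,\dots,u_{k-1},x)\rho(x)^{-1}\prod_t(u_t-x)/(u_t-p^2x)$. Both formulas
make sense on $M$. The Leibniz rule for $\dR_i$ gives
\[
D(x)\bigl(Gf(w)\bigr)=\delta(x/w)\,G+g_{ii}(w/x)\,\bigl(D(x)G\bigr)f(w),
\]
expanded in $x/w$. A functional in $A_+$ which is killed by all $D_d$ is
clearly zero. So the Lemma applies to $M$, to $\cM$ and to $\cC_i/U^-$, with
the grading by $k$. By its part (c), it is enough to prove that $P\in MA_+$.

Let $J_k=M_k\cap MA_+$ be the span of the expressions \eqref{mult}. It is an
ideal of the ring $M_k$. If $n=0$, then $\rho=1$ and the argument below gives
$J_k=M_k$ for $k>0$. In general, for $r_1+\dots+r_n=k$ consider the point
whose coordinates are
\[
p^{m_{j_a}}z_a,\quad p^{m_{j_a}-2}z_a,\quad\dots,\quad p^{m_{j_a}+2-2r_a}z_a
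\qquad(a=1,\dots,n).
\]
These are $\binom{n+k-1}k$ distinct points. Every term of \eqref{mult}
vanishes at each of them, because either $\rho(u_s)=0$ or $p^2u_s$ is another
coordinate.

We now bound $\dim M_k/J_k$. Since $p$ is not a root of unity, the
Hall--Littlewood polynomials
\[
\mathrm{Sym}\Bigl(u_1^{\lambda_1}\cdots u_k^{\lambda_k}
\prod_{s<t}\frac{p^2u_s-u_t}{u_s-u_t}\Bigr),\qquad
\lambda_1\ge\dots\ge\lambda_k\ge0,
\]
form a basis of the symmetric polynomials \cite[III.1--2]{M}. If
$\lambda_1\ge n$, replace $u_1^{\lambda_1}$ by its remainder modulo
$\rho(u_1)$. This lowers the degree and does not change the class modulo
$J_k$. So the image of the symmetric polynomials in $M_k/J_k$ is spanned by
the $\binom{n+k-1}k$ elements with $\lambda_1<n$. This image is a
finite-dimensional subalgebra which contains the unit $u_1\cdots u_k$. It
therefore contains the inverse, and equals $M_k/J_k$.

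Hence $J_k$ is exactly the ideal of the points above. Our $P$ vanishes at
those with all $r_a\le m_{j_a}$, by the assumption on $G$ and \eqref{corr}.
It vanishes at the others by the wheel condition. So $P\in J_k$. \qed

\section{The braid relations}

We prove Proposition \ref{aut}(c). Constants will be fixed by comparison with
Lusztig's action, which needs some preparation.

The zero modes give a homomorphism $U_q(\g)\to U$, where $U_q(\g)$ is the
specialization of Lusztig's integral form. For indeterminate $q$ this holds
because the Serre relations lie in the radical \cite{E,DJ}. It persists under
specialization because the pairing is a Laurent polynomial in $q$. On the top
of a module with degrees bounded above, \eqref{T} and \eqref{raise} give
\[
T_ie_{i,0}=-f_{i,0}K_i^{-1},\qquad
T_ie_{j,0}=\sum_{r+s=m}\frac{(-p)^r}{[r]!\,[s]!}\,e_{i,0}^s\,e_{j,0}\,e_{i,0}^r,
\]
together with the $\omega\sigma$-images of these formulas. So twisting the
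module by $T_i$ twists its top by Lusztig's automorphism $T''_{i,-1}$
\cite[37.1.3]{L}.

There is such a module on whose top all $e_{l,0}$ are nonzero. Indeed,
Negu\c t \cite{N2,N3} proves that at $\ga=1$ the algebra $U$ is the tensor
product, over $\C[K_l^{\pm1}]$, of graded subalgebras $\mathcal A^{\geq}$ and
$\mathcal A^{\le}$. Their degrees are nonnegative and nonpositive
respectively, and the degree zero part of $\mathcal A^\le$ lies in
$\C[K_l^{\pm1}]U^-$. Induce from a character of $\mathcal A^\le$ with all
$K_l^2\ne1$. Then reverse the degrees by the automorphism
$e_l(z)\leftrightarrow f_l(1/z)$, $\psi_l(z)\leftrightarrow\ph_l(1/z)$. On
the top of the resulting module, $[e_{l,0},f_{l,0}]\neq0$.

Let ${\bf w}=(i_1,\dots,i_n)$ be a reduced word for $w$, put
$T_{\bf w}=T_{i_1}\cdots T_{i_n}$, and suppose that $w\a_k>0$. Choose
$\theta$ which vanishes on $\a_k$ and is positive on the other simple roots.
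The roots $s_{i_n}\cdots s_{i_{t+1}}\a_{i_t}$ are positive and differ from
$\a_k$. So Proposition \ref{refl}(c) applies $n$ times, and gives
$(T_{\bf w}\ot T_{\bf w})\R_k=\R_0^{w\theta}$. Take the component of weight
$w\a_k$ and degree $d$. We find that
$T_{\bf w}f_{k,-d}\ot T_{\bf w}e_{k,d}$ depends only on $w$. It equals
$f_{l,-d}\ot e_{l,d}$ if $w\a_k=\a_l$.

Now let $s_is_j$ have finite order $N$, and fix $k\in I$. We define an
automorphism $\tau$ and an index $l$ as follows.
\begin{itemize}
\item If $k\notin\{i,j\}$, let $\tau=T_{{\bf w}'}^{-1}T_{\bf w}$ and $l=k$,
where ${\bf w},{\bf w}'$ are the two alternating words of length $N$.
\item If $k\in\{i,j\}$, let $\tau=T_{\bf u}$, where $\bf u$ is the
alternating word of length $N-1$ which does not end in $k$. Then $u\a_k=\a_l$
with $l\in\{i,j\}$.
\end{itemize}
In both cases the previous paragraph gives $\tau e_{k,d}=\lambda_de_{l,d}$
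and $\tau f_{k,-d}=\lambda_d^{-1}f_{l,-d}$, with $\lambda_d\in\C^\times$.
Lusztig's automorphisms satisfy the corresponding identity with constant $1$
\cite[39.2, 39.4.3]{L}. So the module above shows that $\lambda_0=1$.

By \eqref{T}, $\tau K_k=K_l$. Applying $\tau$ to $[e_{k,d},f_{k,-d-1}]$ gives
$\tau h_{k,-1}=(\lambda_d/\lambda_{d+1})h_{l,-1}$ for every $d$. Hence
$\lambda_d=a^d$ for some $a\in\C^\times$. By \eqref{ef}, $\tau$ acts on all
four currents of $U_k$ by changing $k$ to $l$ and $z$ to $z/a$.

In the first case, \eqref{T} shows that $\tau h_{k,-1}-h_{k,-1}$ is a linear
combination of $h_{i,-1}$ and $h_{j,-1}$. So $a=1$ by Proposition
\ref{test}(a), and $T_{\bf w}=T_{{\bf w}'}$ on $U_k$. In the second case the
two sides of the braid relation are $T_{\bf u}T_k$ and $T_lT_{\bf u}$. They
agree on $U_k$, because the rank one formulas in \eqref{T} commute with
rescaling $z$. So the braid relation holds on all generators. \qed

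\end{document}
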